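\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\title[Generalized Centralizers Determine the Matrix Algebra]{Generalized Centralizers Determine the Matrix Algebra: Nonlinear Maps That Preserve the Zeros of a Multilinear Polynomial}
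\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $f$ be a multilinear polynomial of degree $m\ge2$ over an algebraically closed field of characteristic $0$. We study the bijections of the $n\times n$ matrices that preserve the zeros of $f$ in both directions, assuming neither linearity nor continuity. Two matrices are twins if each can replace the other in every zero of $f$. If $n\ge8m$ and $f$ is not a multiple of the commutator, every such bijection agrees up to twins with a ring automorphism or antiautomorphism $\iota$. If $n\ge9$ and $3\le m\le2n-6$, it has the form $A\mapsto\alpha_A\iota(A)+\beta_AI$. For $f=xy-\omega yx$ with $\omega\ne0,1$ we find all isomorphisms between $\omega$-commuting digraphs, for $n\ge3$ and in every characteristic. In particular, the digraph determines the field and $n$. For the commutator and complex matrices we show that \v Semrl's description of commutativity preservers holds at a matrix, for all preservers, exactly when its Jordan blocks have size at most $n/2+1$.
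\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\F$ is an algebraically closed field and $M_n(\F)$ is the algebra of $n\times n$ matrices over it. For $\omega\in\F$ the solutions $X$ of $AX=\omega XA$ form the generalized centralizer $\cC_\omega(A)$, and $\cC(A)=\cC_1(A)$ is the usual centralizer. Our subject is how much of the algebra can be recovered from such a relation alone.

By the double centralizer theorem, $\cC(A)=\cC(B)$ means that $A$ and $B$ are polynomially equivalent, that is, $\F[A]=\F[B]$. Dolinar, Guterman, Kuzma, and Markova~\cite{DGKM} looked for an analogue with $\omega\ne1$. Zhang and Zhu~\cite{ZZ} answered their questions and applied the answers to the digraph $\Gamma_\omega(M_n(\F))$ of Raja and Vaezpour~\cite{RV}. For $\omega\ne0,1$ the vertices of this digraph are the nonzero matrices $A$ with $\cC_\omega(A)\ne\{O\}$, and there is an edge $A\to B$ when $AB=\omega BA$. Loops are allowed. Zhang and Zhu studied twins, which are vertices with equal successors and equal predecessors. Their results say what the neighbours of $A$ reveal about $A$ when the neighbours are known as matrices. The next step is to forget the matrices.

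\begin{question}\label{Q1}
Does the abstract digraph $\Gamma_\omega(M_n(\F))$ determine $\F$, $n$, and $\omega$? Does it have symmetries other than those that come from the algebra and from permuting twins?
\end{question}

This is the case of degree two of an older problem. Let
\[
 f(x_1,\dots,x_m)=\sum_{\pi\in S_m}c_\pi x_{\pi(1)}\cdots x_{\pi(m)}
\]
be a nonzero multilinear polynomial over $\F$. An \emph{$f$-preserver} is a bijection $\phi$ of $M_n(\F)$ with
\[
 f(A_1,\dots,A_m)=O\iff f(\phi(A_1),\dots,\phi(A_m))=O .
\]

\begin{question}[Kaplansky and Watkins; see \cite{GK,ABSV}]\label{Q2}
Which maps preserve the zeros of a given multilinear polynomial?
\end{question}

We call $A$ and $B$ \emph{twins} for $f$ if replacing $A$ by $B$ in any one argument of $f$, with arbitrary matrices in the other arguments, never affects whether the value is zero. A bijection that sends every matrix to one of its twins is an $f$-preserver. A \emph{standard map} is a ring automorphism or antiautomorphism of $M_n(\F)$. It has the form $A\mapsto TA^\sigma T^{-1}$ or $A\mapsto T(A^\sigma)^\top T^{-1}$, where an automorphism $\sigma$ of $\F$ is applied to the entries. Our main result answers Question~\ref{Q2} for bijections of large matrices.

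\begin{theorem}\label{main}
Let $\F$ have characteristic $0$. Let $f$ be a nonzero multilinear polynomial of degree $m\ge2$ that is not a multiple of $x_1x_2-x_2x_1$, and let $n\ge8m$. A bijection $\phi$ of $M_n(\F)$ is an $f$-preserver if and only if there is a standard $f$-preserver $\iota$ such that $\phi(A)$ is a twin of $\iota(A)$ for every $A$.
\end{theorem}

The commutator must be excluded (see Theorem~\ref{comm}), so it is the only exception. Theorem~\ref{main} is proved in Section~\ref{twinsec} for $m\ge3$ and at the end of Section~\ref{graphsec} for $m=2$. For $m\ge3$ the form of $\phi$ is determined in a much larger range.

\begin{theorem}\label{high}
Let $\F$ have characteristic $0$, let $n\ge9$, and let $f$ be a nonzero multilinear polynomial of degree $m$ with $3\le m\le2n-6$. For every $f$-preserver $\phi$ there are a standard map $\iota$ and scalars $\alpha_A\ne0$ and $\beta_A$ such that
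\[
 \phi(A)=\alpha_A\,\iota(A)+\beta_AI\quad\text{for all }A\in M_n(\F).
\]
\end{theorem}

The bound on $m$ is optimal up to an additive constant. By the Amitsur--Levitzki theorem, some nonzero multilinear polynomial of degree $2n$ vanishes on $M_n(\F)$, and every bijection preserves its zeros. The proof of Theorem~\ref{high} is in Section~\ref{highsec}.

Our third result answers Question~\ref{Q1}, in every characteristic.

\begin{theorem}\label{graph}
Let $\F,\F'$ be algebraically closed, let $n,n'\ge3$, and let $\omega\in\F$ and $\omega'\in\F'$ be different from $0$ and $1$. A bijection $\phi$ from the vertices of $\Gamma_\omega(M_n(\F))$ to those of $\Gamma_{\omega'}(M_{n'}(\F'))$ is an isomorphism if and only if $\phi(A)$ is a twin of $\iota(A)$ for all vertices $A$, where $\iota\colon M_n(\F)\to M_{n'}(\F')$ is a ring isomorphism with $\iota(\omega I)=\omega'I$ or a ring antiisomorphism with $\iota(\omega I)=\omega'^{-1}I$.
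\end{theorem}

Thus the twins are the only information that the digraph loses. If $A$ satisfies condition (T) of Zhang and Zhu, then $\phi(A)$ is a polynomial in $\iota(A)$ of the kind described in \cite[Theorem~6.10]{ZZ}. We prove Theorem~\ref{graph} in Section~\ref{graphsec}.

For the commutator, \v Semrl~\cite{Semrl} proved that a preserver on $M_n(\C)$ is standard, up to polynomial equivalence, on the matrices whose Jordan blocks have size at most $2$. He also showed that this fails for some matrices. Our last result locates the boundary and limits the failure.

\begin{theorem}\label{comm}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] For every bijection $\phi$ of $M_n(\C)$ that preserves commutativity in both directions there is a standard map $\iota$ with the following properties. If all Jordan blocks of $A$ have size at most $n/2+1$, then $\phi(A)$ and $\iota(A)$ are polynomially equivalent. For every $A$, the matrix $\phi(A)$ is the sum of a polynomial in $\iota(A)$ and a matrix of rank at most $1$.
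\item[(b)] If $A$ has a Jordan block of size greater than $n/2+1$, then some such bijection fixes all diagonalizable matrices and sends $A$ to a matrix that does not commute with $A$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{commsec}.

Most earlier work on Question~\ref{Q2} assumes linearity. Watkins~\cite{Watkins} treated the commutator. Alaminos, Bre\v sar, \v Spenko, and Villena~\cite{ABSV} obtained the standard form for general $f$, in characteristic $0$ with $m<2n$ and $n\ne2,4$, when $\phi$ is linear and bijective and $\phi(I)$ is scalar. Their theorem is the closest predecessor of Theorem~\ref{high}, which drops both linearity and the condition on $\phi(I)$. Guterman and Kuzma~\cite{GK} studied nonlinear maps for polynomials whose coefficients have nonzero sum. This class contains $xy-\omega yx$ for $\omega\ne1$, and our treatment of matrices of rank one in Section~\ref{graphsec} overlaps with their work. The case $\omega=-1$ was studied by Fo\v sner, Kuzma, Kuzma, and Sze~\cite{FKKS}, and commutativity up to an unspecified factor by Dolinar and Kuzma~\cite{DK}. We have not found Theorems~\ref{main}--\ref{comm} in the literature.

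For $m\ge3$ the key is a double centralizer theorem for $f$ (Proposition~\ref{dct}). It shows that the zeros of $f$ determine many projective lines in the space of matrices, so that a preserver is semilinear up to scalars. We then use overgroups of $\PGL_n$, a method that we take from \cite{PD,ABSV}. In degree two we instead show that generalized centralizers are spanned by matrices on which the preserver is already known. The maps in Theorem~\ref{comm}(b) imitate the partial conjugations of right-angled Artin groups.

Section~\ref{prelim} contains notation and known tools. Sections~\ref{dctsec}--\ref{twinsec} treat degree at least three, Sections~\ref{graphsec} and~\ref{commsec} treat degree two, and Section~\ref{concl} lists what remains open.

\section{Preliminaries}\label{prelim}

Vectors are columns. The letters $\eps,\rho,\chi,\psi$ denote rows, so that $v\psi$ is a matrix and $\psi v$ is a scalar. We write $E_{ij}$ for the matrix units, $\langle\,\cdot\,\rangle$ for the linear span, and $\PP(V)$ for the projective space of $V$. Topological terms refer to the Zariski topology, except for the closed subspaces of Definition~\ref{closeddef}.

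\begin{theorem}[{\cite[Theorem~2.26]{Artin}}]\label{ftpg}
Let $V$ and $V'$ be vector spaces of the same finite dimension at least $3$ over two fields. A bijection $\PP(V)\to\PP(V')$ that sends collinear points to collinear points is induced by a semilinear bijection.
\end{theorem}

\begin{lemma}\label{partial}
Let $V$ and $V'$ be $\F$-spaces of the same finite dimension at least $4$, and let $\mathcal G\subseteq\PP(V)$ be open and nonempty. If a bijection $\theta\colon\PP(V)\to\PP(V')$ maps every line that meets $\mathcal G$ onto a line, then it is induced by a semilinear bijection.
\end{lemma}

\begin{proof}
Suppose that $a_1,a_2,a_3$ lie on a line and their images span a plane $\Pi$. This line misses $\mathcal G$. Let $p\in\mathcal G$, and choose $q\in\mathcal G\setminus\{p\}$ on the line $pa_1$. The lines $qa_2$ and $pa_3$ meet in a point $r\ne p$. The span of $\theta p,\theta a_1,\theta a_2$ contains $\theta q$, hence $\theta r$, and hence $\theta a_3$. So this span is $\Pi$, and $\theta(\mathcal G)\subseteq\Pi$. Every point lies on a line through two points of $\mathcal G$. Thus $\theta$ maps $\PP(V)$ into $\Pi$, a contradiction. Now Theorem~\ref{ftpg} applies.
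\end{proof}

In characteristic $0$ the group $\PGL_n$ acts irreducibly by conjugation on $\overline M=M_n(\F)/\F I$. It preserves the nondegenerate quadratic form $\tr(A^2)-(\tr A)^2/n$.

\begin{theorem}[Dynkin~\cite{Dynkin}; see also \cite{PD}]\label{dynkin}
Let $\F$ have characteristic $0$ and let $n\ge5$. The closed connected subgroups of $\SL(\overline M)$ that contain $\PGL_n$ are $\PGL_n$, $\SO(\overline M)$, and $\SL(\overline M)$.
\end{theorem}

We use the following classical substitution.

\begin{definition}
A \emph{staircase} of length $l$ from $s$ to $t$ is a sequence $E_{i_0i_1},E_{i_1i_2},\dots,E_{i_{l-1}i_l}$ of distinct matrix units with $s=i_0<i_1\le\dots\le i_{l-1}<i_l=t$. Its diagonal terms are \emph{landings}, and its other terms are \emph{steps}.
\end{definition}

Staircases from $s$ to $t$ exist for all lengths $1\le l\le2(t-s)-1$. The product of the terms is $E_{st}$ in the given order and $O$ in every other order.

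Finally, decompose $\F^n=\bigoplus_bV_b$ into Jordan blocks of a matrix $A$. We write $P_b$ for the projection onto $V_b$, and $N_b$ for the nilpotent part of $A$ on $V_b$, extended by zero. The centralizer $\cC(A)$ is spanned by the matrices $P_bN_b^j$ with $j\ge0$ and by its \emph{off-diagonal elements}, which are the $Z\in\cC(A)$ with $Z=P_bZP_{b'}$ for some $b\ne b'$.

\section{A double centralizer theorem in degree at least three}\label{dctsec}

In Sections~\ref{dctsec}--\ref{twinsec} the hypotheses of Theorem~\ref{high} are in force. We number the variables so that the coefficient $c$ of $x_1x_2\cdots x_m$ is nonzero. The $f$-preservers form a group $G$, which contains the inner automorphisms.

\begin{definition}\label{closeddef}
The generalized centralizer of $(X_1,X_3,\dots,X_m)$ is the space of all $A$ with $f(X_1,A,X_3,\dots,X_m)=O$. A subspace of $M_n(\F)$ is \emph{closed} if it is an intersection of generalized centralizers. We write $\cl(S)$ for the least closed subspace that contains $S$.
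\end{definition}

Thus $\cl(S)$ is the analogue of the double centralizer of $S$. Every element of $G$ permutes the closed subspaces.

\begin{lemma}\label{separate}
Let $S$ be a subspace of $M_n(\F)$ with $\dim S\le4$. If $\eps e=0$ and $\eps Se=0$, then $\eps\cl(S)e=0$.
\end{lemma}

\begin{proof}
We may assume that $e$ and $\eps$ are nonzero. Choose a row $\rho$, independent of $\eps$, that annihilates $\F e+Se$. After a change of basis, $e$ is the first basis vector, and $\rho$ and $\eps$ are the coordinate rows with indices $n-1$ and $n$. Let $X_1=E_{1n}$, and let $X_3,\dots,X_m$ be a staircase from $1$ to $n-1$. Then $X_1X_j=X_jX_1=O$ for $j\ge3$. So only the monomials $x_1x_2x_3\cdots x_m$ and $x_3\cdots x_mx_2x_1$ contribute to $f$. If $c'$ is the coefficient of the second, then
\[
 f(X_1,A,X_3,\dots,X_m)=c\,(\eps Ae)E_{1,n-1}+c'(\rho Ae)E_{1n}.
\]
This vanishes for $A\in S$, hence for $A\in\cl(S)$.
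\end{proof}

\begin{proposition}\label{dct}
For every $B\in M_n(\F)$ the space $\langle I,B\rangle$ is closed. If $A$ has $n$ distinct eigenvalues, then $\langle I,A,B\rangle$ is closed as well.
\end{proposition}

\begin{proof}
Let $S$ be one of these spaces. Lemma~\ref{separate} gives $\cl(S)e=Se$ for every vector $e$. This settles the case $S=\F I$. In the other cases $S=S_0\oplus\F B'$ for some $B'\ne O$, where $S_0$ is $\F I$ or $\langle I,A\rangle$. All nonzero elements of $S_0$ have rank at least $n-1$.

Suppose that $C\in\cl(S)\setminus S$, and put $U=S\oplus\F C$. Then $Ue=Se$, so that $\dim Ue\le3$ and $\dim Ue<\dim U$ for all $e$. We use Amitsur's argument on local linear dependence (see \cite{BS}). Let $e$ lie in the dense open set on which $\dim Ue$ is maximal. Let $T_1e,\dots,T_se$ be a basis of $Ue$ with $T_i\in U$, and let $R\in U$ satisfy $Re=0$. For every vector $u$, the vectors $T_1(e+tu),\dots,T_s(e+tu),Ru$ are dependent for $t\ne0$, and therefore for $t=0$. Hence the image of $R$ lies in $Ue$.

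This gives a nonzero $R_1\in U$ of rank at most $3$. Repeating the argument at a vector outside $\Ker R_1$ gives a second, independent such element $R_2$. The images of all elements of $L=\langle R_1,R_2\rangle$ lie in a space $V_0$ of dimension at most $6$. Thus $L\cap S_0=\{O\}$ and $U=S_0\oplus L$. Write $S=S_0\oplus\F R$ and $L=\langle R,R'\rangle$.

Let $\mathcal B$ be the union of the spaces $T^{-1}(V_0)$ over the nonzero $T\in S_0$. They form a family with at most one parameter. Each has dimension at most $6$, apart from finitely many of dimension at most $7$. So $\dim\mathcal B\le7\le n-2$. For $e\notin\mathcal B$, the relation $R'e\in S_0e+\F Re$ forces $R'e\in\F Re$. Consequently the union of the kernels of the matrices $R'-\lambda R$ is dense. Infinitely many of these kernels must be hyperplanes, and so all elements of $L$ have rank at most $1$. But $R'$ vanishes on $\Ker R\setminus\mathcal B$, which is dense in the hyperplane $\Ker R$. Thus all the kernels equal $\Ker R$, and their union is not dense. This is a contradiction.
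\end{proof}

In particular, every twin of $B$ lies in $\langle I,B\rangle$. So in degree at least three the twins are much more restricted than in degree two.

\begin{lemma}\label{height}
If $W$ is closed, $\dim W\le3$, and $\phi\in G$, then $\dim\phi(W)=\dim W$.
\end{lemma}

\begin{proof}
The least closed subspace $K$ is $\{O\}$ or $\F I$, by Proposition~\ref{dct}. A chain of closed subspaces of a closed space $W$ has at most $\dim W-\dim K$ strict inclusions.

Conversely, let $W'$ be closed with $\dim W'\ge d$, where $1\le d\le4$. Choose $S\subseteq W'$ of dimension $d$ with $W'\cap\F I\subseteq S$. If $S$ contains a nonscalar matrix, there are $e$ and $\eps$ with $\eps e=0$ and $\eps Se\ne0$. The hyperplane $S_1=\{A\in S:\eps Ae=0\}$ contains $S\cap\F I$, and $\cl(S_1)\ne\cl(S)$ by Lemma~\ref{separate}. We repeat this step until we reach $S\cap\F I$, and append $K$ if it is smaller. The resulting chain in $W'$ has $d-\dim K$ strict inclusions.

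Since $\phi$ preserves chains of closed subspaces, $\dim\phi(W)\le\dim W$. The same applies to $\phi^{-1}$.
\end{proof}

\section{The form of a preserver in degree at least three}\label{highsec}

\begin{lemma}\label{quot}
Let $\phi\in G$. Then $Q=\phi(\F I)$ is a subspace of dimension $1$, and $\phi$ induces a bijection $\PP(M_n(\F)/\F I)\to\PP(M_n(\F)/Q)$ that comes from a semilinear bijection.
\end{lemma}

\begin{proof}
By Proposition~\ref{dct} and Lemma~\ref{height}, $\dim Q=1$, and $\phi$ maps each two-dimensional space through $\F I$ onto a two-dimensional space through $Q$. These images cover $M_n(\F)$, so we obtain a bijection of the projective spaces. By the same two results, it maps every line through the class of a matrix with $n$ distinct eigenvalues onto a line. Now apply Lemma~\ref{partial}.
\end{proof}

\begin{lemma}\label{scalars}
Every element of $G$ maps $\F I$ onto itself.
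\end{lemma}

\begin{proof}
Suppose not, and let $\mathcal O=\{\theta(\F I):\theta\in G\}$. This set is invariant under conjugation and has a nonscalar member, so its members span a space of dimension at least $n^2-1$. Let $\phi\in G$ and $Q=\theta(\F I)\in\mathcal O$. Lemma~\ref{quot} for $\theta$ and for $\phi\theta$ shows that $\phi$ maps every subspace through $Q$ onto a subspace of the same dimension.

A subspace $W$ of dimension $1$ or $2$ is the intersection of two distinct spaces $W+Q_1$ and $W+Q_2$ of dimension $\dim W+1$, with $Q_1,Q_2\in\mathcal O$. Hence $\phi(W)$ is a subspace of dimension at most $\dim W$. By Theorem~\ref{ftpg}, there is a semilinear bijection $\Phi$ of $M_n(\F)$ with $\phi(A)\in\F^\times\Phi(A)$ for all $A$. Since $f$ is multilinear, $\Phi$ is an $f$-preserver.

Let $H$ be the algebraic group of linear $f$-preservers. Its identity component $H^\circ$ contains $\PGL_n$ and is normalized by $\Phi$. We shall show that $H^\circ$ stabilizes $\F I$. Then it also stabilizes $\Phi(\F I)$. As $\F I$ is the only one-dimensional space stable under $\PGL_n$, it follows that $\phi(\F I)=\F I$ for all $\phi\in G$, a contradiction.

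Suppose that the Lie algebra $\mathfrak h$ of $H$ does not stabilize $\F I$. Then the $\PGL_n$-equivariant map $\mathfrak h\to\overline M$, $D\mapsto D(I)+\F I$, is onto, and it splits by complete reducibility. We obtain an equivariant linear map $a\mapsto D_a\in\mathfrak h$ on the matrices of trace zero, with $D_a(I)\in a+\F I$. By the first fundamental theorem of matrix invariants, $D_a(X)$ is a fixed linear combination of $aX$, $Xa$, $\tr(X)a$, and $\tr(aX)I$. After subtracting inner derivations,
\[
 D_a(X)=\alpha\,aX+\gamma\tr(X)\,a+\delta\tr(aX)\,I,\qquad\alpha+n\gamma=1 .
\]
At every zero $(X_1,\dots,X_m)$ of $f$ we have
\begin{equation}\label{derivative}
 \sum_{j=1}^mf(X_1,\dots,D_a(X_j),\dots,X_m)=O .
\end{equation}

First let $X_1=E_{nn}$, let $X_2,\dots,X_m$ be a staircase from $2$ to $n-1$, and let $a=E_{12}$. The staircase exists because $m\le2n-6$. This tuple is a zero of $f$. The terms of \eqref{derivative} with $j\ge2$ vanish, since $E_{nn}$ has zero products with all their other arguments. The remaining term is $\gamma cE_{1,n-1}$, and so $\gamma=0$.

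Next let $X_1=E_{12}$, let $X_2,\dots,X_m$ be a staircase from $3$ to $n$, and let $a=E_{23}$. This is again a zero of $f$. Now $D_a(X_j)=O$ for $j\ne2$, and \eqref{derivative} reads $\alpha cE_{1n}=O$. Thus $\alpha=0$, which contradicts $\alpha+n\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
By Lemmas~\ref{quot} and~\ref{scalars}, $\phi$ induces a projective transformation given by a semilinear bijection $\Phi$ of $\overline M$. For nonscalar $A$, the map $\phi$ sends $\F^\times A+\F I$ onto the corresponding set for $\Phi(A+\F I)$.

Fix a staircase $Y_1,\dots,Y_m$ from $1$ to $n-1$, and let $\Lambda$ be the set of positions of its landings. Let $\Sigma\subseteq(\overline M\setminus\{0\})^m$ consist of the tuples of classes with the following property: there are representatives in the positions outside $\Lambda$ such that $f$ vanishes for all choices of representatives in the positions in $\Lambda$. By multilinearity, rescaling the classes does not affect this property. Hence $\Phi$ preserves $\Sigma$. The set $\Sigma$ is constructible. Its stabilizer $H$ in $\SL(\overline M)$ is therefore a constructible subgroup, and so it is closed. It contains $\PGL_n$ and is normalized by $\Phi$.

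The classes of $Y_1,\dots,Y_m$ do not form a point of $\Sigma$. Indeed, if we keep the landings and add arbitrary scalar matrices to the steps, the entry of $f$ in position $(1,n-1)$ is still $c$.

Now keep the landings and replace the steps by $E_{12},E_{13},\dots$, using as many as there are steps. There are at least two steps, and $E_{1j}DE_{1k}=O$ for $j>1$ and every diagonal $D$. So the new tuple defines a point of $\Sigma$. The two tuples are linearly independent in $\overline M$. They have the same Gram matrix, since strictly upper triangular matrices are orthogonal to all upper triangular ones. By Witt's theorem, an isometry maps the first tuple to the second. We may give it determinant $1$, because the reflection in $E_{n-1,n}+E_{n,n-1}$ fixes the first tuple. Thus $H$ does not contain $\SO(\overline M)$, and $H^\circ=\PGL_n$ by Theorem~\ref{dynkin}.

So $\Phi$ normalizes $\PGL_n$. Write $\Phi$ as a linear map $\Phi_0$ composed with an entrywise field automorphism. Then $\Phi_0$ normalizes $\PGL_n$ too. The algebraic automorphism of $\PGL_n$ that it induces is inner, or it is an inner one composed with $g\mapsto(g^\top)^{-1}$. By Schur's lemma, $\Phi$ is a scalar multiple of the map induced by a standard map $\iota$. This gives the formula for nonscalar $A$, and Lemma~\ref{scalars} gives it for scalar $A$.
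\end{proof}

\section{Twins in degree at least three}\label{twinsec}

We call a position $i$ \emph{unital} if the substitution $x_i=1$ turns $f$ into a nonzero polynomial. In the other positions, adding a scalar matrix to the argument does not change the value of $f$.

\begin{proof}[Proof of Theorem~\ref{main} for $m\ge3$]
The condition is clearly sufficient. Let $\phi$ be an $f$-preserver. By Theorem~\ref{high}, $\phi=\iota\theta$ with $\theta(A)=\alpha_AA+\beta_AI$. The bijection $\theta$ takes the zeros of $f$ onto the zeros of a polynomial $g$. This polynomial arises from $f$ by applying a field automorphism to the coefficients and possibly reversing the monomials. It has the same unital positions as $f$.

\emph{Step 1. If some position $i$ is unital, then $\beta_A=0$ for all $A$ of rank at most $2$.}
In a suitable basis $A=A_1\oplus O$, with a zero block of size $n-4$. Take a staircase of length $m-1$ without landings inside this block. Assign its terms to the variables other than $x_i$, in the order of a monomial that occurs in $g|_{x_i=1}$, and put $x_i=A$. This is a zero of $f$. After we apply $\theta$, the entry of $g$ that joins the two ends of the staircase is a nonzero multiple of $\beta_A$. Hence $\beta_A=0$.

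\emph{Step 2. The map $\iota$ is an $f$-preserver.}
By Step 1, $f$ and $g$ have the same zeros among the tuples of matrices of rank at most $2$. This also holds if no position is unital. Let $w$ and $w'$ be distinct monomials. Take two staircases of length $m$ from $1$ to $n$, without landings and with no common inner index, and multiply their first terms by scalars $s$ and $t$. Assign the terms of the first to the variables in the order of $w$, assign those of the second in the order of $w'$, and add. The value of $f$ is $(sc_w+tc_{w'})E_{1n}$, where $c_w$ is the coefficient of $w$. The same formula holds for $g$ with its coefficients. As $s,t,w,w'$ are arbitrary, $g$ is a multiple of $f$. Thus $\iota$ and $\theta$ lie in $G$.

It remains to show that $\theta(A)$ is a twin of $A$. Suppose that at most one position is unital. Applying $\theta$ in all the other positions multiplies $f$ by a nonzero scalar. Since $\theta\in G$, the matrices $A$ and $\theta(A)$ are then interchangeable in the unital position, and they are so in every other position. We may therefore assume that at least two positions are unital. By Step 1, $\theta(O)=O$, so we may also assume that $A$ is not scalar.

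Fix a unital position $i$. Given matrices in the other positions, let $T(C)$ be the value of $f$ at $x_i=C$. We call these matrices a \emph{witness} if they have rank at most $2$ and $T(A)=O\ne T(I)$. By Step 1, the existence of a witness implies $\beta_A=0$.

We build witnesses from paths. A \emph{path} from a vector $v$ to a row $\chi$ for a word $x_{j_1}\cdots x_{j_r}$ adds the matrices $v\eps_1,e_1\eps_2,\dots,e_{r-1}\chi$ to the variables $x_{j_1},\dots,x_{j_r}$. For $r=1$ it adds $v\chi$. The auxiliary pairs $(e_t,\eps_t)$ are chosen one after another, after all end vectors and end rows. We require $\eps_te_t=1$. We also require $\eps e_t=\eps Ae_t=0$ and $\eps_te=\eps_tAe=0$ for every row $\eps$ and vector $e$ chosen before. At each stage there will be fewer than $2m$ earlier vectors and fewer than $2m$ earlier rows. So $e_t$ is confined to a space of codimension less than $4m$, and $\eps_t$ must annihilate a space of dimension less than $4m$. Since $n\ge8m$, the choice is possible.

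\emph{Step 3. Suppose that for some unital $i$ a monomial $ux_iu'$ with nonempty $u$ and $u'$ occurs in $f$.}
There are an eigenvector $v$ and a left eigenvector $\psi$ of $A$ with $\psi v=0$ such that $A$ is not scalar on $\Ker\psi/\F v$. Indeed, if every $A-\lambda I$ has rank at least $3$, take the first vector and the last coordinate row of a triangularizing basis. Otherwise take $v$ and $\psi$ in a two-dimensional direct summand on which $A=\lambda I$, where $A-\lambda I$ has rank at most $2$. Hence there are $q$ and $\chi$ with $\psi q=\chi v=\chi q=0$ and $\chi Aq\ne0$.

Use a path from $v$ to $\psi$ for a monomial that occurs in $f|_{x_i=1}$. Add a path from $tv$ to $\chi$ for $u$, where $t\in\F$, and a path from $q$ to $\psi$ for $u'$. Only the first path contributes to $T(I)$, which is a nonzero multiple of $v\psi$. Since $v$ and $\psi$ are eigenvectors, the first path contributes a multiple $\kappa v\psi$ to $T(A)$. The other two contribute only through $ux_iu'$. If $c''\ne0$ is the coefficient of this monomial, then
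\[
 T(A)=(\kappa+tc''\chi Aq)\,v\psi .
\]
A suitable $t$ gives a witness.

\emph{Step 4. Suppose that Step 3 does not apply.}
Then there are exactly two unital positions $i$ and $j$, and $f=x_iux_j+x_ju'x_i$ with polynomials $u,u'$ in the other variables. We may assume that $u\ne0$. Let $\chi v=0$. A suitably scaled path from $v$ to $\chi$ for a monomial of $ux_j$ gives $T(C)=Cv\chi$. So every singular nonscalar $A$ has a witness. The same argument applies to $\theta^{-1}$, and hence $\theta$ maps invertible matrices to invertible matrices.

Let $A$ be invertible. If $u'=0$, then any two invertible matrices are interchangeable in positions $i$ and $j$, so that $\theta(A)$ is a twin of $A$. Let $u'\ne0$. Choose an eigenvector $v$, with eigenvalue $\mu$, such that the image of $A-\mu I$ is not contained in $\F v$. This is possible, because if $A-\mu I$ has rank $1$, its kernel has dimension at least $2$. Choose $\chi'$ with $\chi'v=0$ and $\chi'(A-\mu I)\ne0$, and put $\chi=-\mu^{-1}\chi'A$. Then $\chi v=0$. To the path above add a suitably scaled path from $v$ to $\chi'$ for a monomial of $x_ju'$. We obtain $T(C)=Cv\chi+v\chi'C$. Thus $T(A)=O$ and $T(I)=v\chi'(I-\mu^{-1}A)\ne O$, and we have a witness.
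\end{proof}

\section{The $\omega$-commuting digraph}\label{graphsec}

Here the characteristic is arbitrary, $n\ge3$, and $\omega\ne0,1$. By \cite[Lemma~6.4]{ZZ}, the successors and the predecessors of a vertex $A$ are the nonzero elements of $\cC_\omega(A)$ and of $\cC_{\omega^{-1}}(A)$. A vertex has a loop exactly when its square is zero. For nonzero $v$ and $\psi$,
\begin{equation}\label{rankone}
 v\psi\in\cC_\omega(A)\iff Av=\omega\mu v\text{ and }\psi A=\mu\psi\text{ for some }\mu\in\F .
\end{equation}
If $\psi v\ne0$, then $\mu=0$. So for an idempotent $E$ of rank one, $A\to E$ means $AE=EA=O$.

By \cite[Lemma~5.2]{ZZ}, $\cC_\omega(A)$ is the sum of the following spaces. The space $H_0$ consists of the solutions supported on the generalized eigenspace of $A$ at $0$. For $\mu\ne0$, the space $H_\mu$ consists of the solutions that map the generalized eigenspace at $\mu$ into the one at $\omega\mu$ and vanish on the others. The elements of $H_\mu$ have square zero.

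The next lemma is of a well-known kind (see \cite{Semrl}). We include a proof that covers all our fields. Idempotents $E$ and $E'$ are orthogonal if $EE'=E'E=O$.

\begin{lemma}\label{idem}
Let $n,n'\ge3$. A bijection between the idempotents of rank one of $M_n(\F)$ and of $M_{n'}(\F')$ that preserves orthogonality in both directions is the restriction of a ring isomorphism or antiisomorphism.
\end{lemma}

\begin{proof}
All idempotents in this proof have rank one. Call two distinct idempotents adjacent if they have the same image or the same kernel. For distinct $E_1=v_1\psi_1$ and $E_2=v_2\psi_2$, let $\mathcal E(E_1,E_2)$ be the set of the idempotents orthogonal to every idempotent that is orthogonal to both. It contains all idempotents $v\psi$ with $v\in\langle v_1,v_2\rangle$ and $\psi\in\langle\psi_1,\psi_2\rangle$.

If $v_1=v_2$, it contains no others. Indeed, the common orthogonal idempotents $u\chi$ have vectors $u$ that span $\Ker\psi_1\cap\Ker\psi_2$ and rows $\chi$ that span the annihilator of $v_1$. The case of equal kernels is similar. It follows that $E_1$ and $E_2$ are adjacent exactly when $\mathcal E(E_1,E_2)$ is minimal among these sets. Thus adjacency is preserved.

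A maximal set of pairwise adjacent idempotents consists of all idempotents with a given image, or of all those with a given kernel. These sets correspond to the points and the hyperplanes of $\PP(\F^n)$. Two distinct ones meet exactly when they correspond to a point and a hyperplane that does not contain it. This intersection graph is connected and bipartite. So the bijection induces a collineation or a correlation, and in particular $n=n'$. An idempotent is determined by its image and kernel, and Theorem~\ref{ftpg} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
The condition is clearly sufficient. Let $\phi$ be an isomorphism.

\emph{Step 1. Matrices of rank one.}
Suppose that no successor of a vertex $A$ has a loop. By \eqref{rankone}, there is no $\mu\ne0$ such that $\mu$ and $\omega\mu$ are both eigenvalues of $A$. The generalized eigenspace at $0$ has dimension $1$, for otherwise there would be nonzero $v,\psi$ with $Av=0$, $\psi A=0$, and $\psi v=0$. Hence $\cC_\omega(A)=\F E$ for an idempotent $E$ of rank one. Conversely, $\cC_\omega(I-E)=\F E$ for every such $E$. So $\phi$ maps the sets $\F^\times E$ onto the sets of the same kind, and it preserves orthogonality in both directions.

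By Lemma~\ref{idem}, we may compose $\phi$ with a ring isomorphism or antiisomorphism, changing $\omega'$ accordingly, and assume that $\F'=\F$, $n'=n$, and $\phi(E)\in\F^\times E$ for all $E$. We must show that $\omega'=\omega$ and that every vertex is sent to a twin.

If $v\psi$ is nilpotent, then $\phi(v\psi)$ is annihilated on both sides by all idempotents $u\chi$ with $\psi u=\chi v=0$. These vectors $u$ span $\Ker\psi$, and these rows $\chi$ span the annihilator of $v$. Hence $\phi(R)\in\F^\times R$ for every $R$ of rank one.

\emph{Step 2. Graded matrices.}
Call $K$ \emph{graded} if $K=\sum_{t=0}^l\omega^tQ_t$ with $l\ge1$ and nonzero, pairwise orthogonal idempotents $Q_t$. We claim that $K'=\phi(K)$ is a nonzero multiple of $\sum_t\omega'^{\,t}Q_t$.

For $t<l$, every matrix of rank one in $Q_{t+1}M_n(\F)Q_t$ is a successor of $K$, and therefore of $K'$. By \eqref{rankone} there is $\mu_t$ with $K'Q_{t+1}=\omega'\mu_tQ_{t+1}$ and $Q_tK'=\mu_tQ_t$. The predecessors of rank one in $Q_tM_n(\F)Q_{t+1}$ show in the same way that $K'Q_t$ is a multiple of $Q_t$. This multiple is $\mu_tQ_t$, as we see from $Q_tK'Q_t$. Hence $K'Q_t=\mu_0\omega'^{\,t}Q_t$ for all $t\le l$. Finally, $K'$ annihilates all idempotents of rank one that annihilate $K$, so $K'(I-\sum_tQ_t)=O$. This proves the claim.

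\emph{Step 3. We have $\omega'=\omega$.}
The digraph is symmetric exactly when $\omega=-1$, so assume that $\omega,\omega'\ne-1$. Let $N=aE_{12}+bE_{23}$ with $ab\ne0$, and put $N'=\phi(N)$. Let
\[
 K=\omega^2E_{11}+\omega E_{22}+E_{33},\qquad K'=\omega'^2E_{11}+\omega'E_{22}+E_{33},\qquad g_t=I+tN .
\]
Then $g_tKg_t^{-1}\to N$ for all $t\in\F$. By Step 2, $g_t^{-1}N'g_t\in\cC_{\omega'}(K')$ for all $t$. So this space contains $N'$ and $N'N-NN'$. In the leading $3\times3$ block, its elements can be nonzero only in the positions $(1,2)$, $(2,3)$, and $(3,1)$. Also $N'E_{jj}=E_{jj}N'=O$ for $j>3$. Thus $N'=a'E_{12}+b'E_{23}+c'E_{31}$, and
\[
 N'N-NN'=(a'b-ab')E_{13}+c'(aE_{32}-bE_{21})
\]
must vanish. Hence $N'\in\F^\times N$. The matrices $N_1=E_{12}+E_{23}$ and $N_2=E_{12}+\omega E_{23}$ satisfy $N_1N_2=\omega N_2N_1\ne O$. Their images satisfy this relation with $\omega'$, and so $\omega'=\omega$.

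\emph{Step 4. All vertices.}
Let $G_0$ be the group of the automorphisms of the digraph that fix all the sets $\F^\times E$. Call a vertex \emph{rigid} if every element of $G_0$ sends it to a twin. Matrices of rank one and nonzero multiples of graded matrices are rigid.

A vertex $A$ is rigid if $\cC_\omega(A)$ and $\cC_{\omega^{-1}}(A)$ are spanned by rigid vertices. To see this, let $\theta\in G_0$. If $X$ is rigid and $A\to X$, then $\theta(A)\to\theta(X)$, and so $\theta(A)\to X$. Thus $\cC_\omega(A)\subseteq\cC_\omega(\theta(A))$. Writing this inclusion for $\theta^{-1}$ and then applying $\theta$ gives the reverse inclusion. The predecessors are treated in the same way.

We show that $H_0$ is always spanned by rigid vertices. For a Jordan block $V_b$ of $A$ at $0$, choose a basis $v_1,\dots,v_s$ with $Av_i=v_{i+1}$ for $i<s$. Let $D_bv_i=\omega^{s-i}v_i$, and extend $D_b$ by zero. Then $D_b\in H_0$, and $D_b$ is graded or of rank one. The same holds for $gD_bg^{-1}$ whenever $g$ is invertible and commutes with $A$. The sum of the $D_b$ is invertible on the generalized eigenspace at $0$. Therefore $H_0$ is spanned by the matrices $D_bN_b^j$ and $D_bZ$, where $Z=P_bZP_{b'}$ is an off-diagonal element of $\cC(A)$. All these lie in the span of the conjugates $gD_bg^{-1}$, because
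\begin{align*}
 (I-Z)D_b(I-Z)^{-1}&=D_b+D_bZ,\\
 (I-tN_b)D_b(I-tN_b)^{-1}&=D_b+(1-\omega)\sum_{j\ge1}t^jD_bN_b^j\qquad(t\in\F).
\end{align*}
The same argument applies with $\omega^{-1}$ in place of $\omega$.

If $A$ is nilpotent, then $\cC_\omega(A)=H_0$, and likewise for $\omega^{-1}$. So all nilpotent vertices are rigid. For general $A$, the remaining spaces $H_\mu$ consist of nilpotent matrices. Hence every vertex is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $m=2$]
We may assume that $f=x_1x_2-\omega x_2x_1$ with $\omega\ne1$. Let $\omega\ne0$. An $f$-preserver fixes $O$ and induces an automorphism of $\Gamma_\omega(M_n(\F))$. The nonzero matrices that are not vertices are twins of each other. So Theorem~\ref{graph} applies.

The case $\omega=0$ is classical. The relation $AB=O$ says that the image of $B$ lies in the kernel of $A$. An $f$-preserver therefore acts on images and on kernels by one and the same automorphism of the lattice of subspaces. This automorphism is semilinear by Theorem~\ref{ftpg}, and matrices with equal images and equal kernels are twins.
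\end{proof}

\section{The commutator}\label{commsec}

In this section $\F=\C$, $n\ge3$, and $V=\C^n$. We start from the following result.

\begin{theorem}[\v Semrl~\cite{Semrl}]\label{semrl}
For every bijection $\phi$ of $M_n(\C)$ that preserves commutativity in both directions, there is a standard map $\iota$ such that $\cC(\phi(A))=\cC(\iota(A))$ whenever all Jordan blocks of $A$ have size at most $2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{comm}\textup{(a)}]
Let $G_0$ be the group of the preservers $\theta$ with $\cC(\theta(P))=\cC(P)$ for all idempotents $P$. By Theorem~\ref{semrl}, we may assume that $\phi\in G_0$. Call $X$ rigid if $\cC(\theta(X))=\cC(X)$ for all $\theta\in G_0$. Then $\theta(A)$ commutes with every rigid element of $\cC(A)$. As in Step 4 of the proof of Theorem~\ref{graph}, $A$ is rigid if the algebra $\cC(A)$ is generated by rigid matrices. If $Z=P_bZP_{b'}$ is an off-diagonal element, then $P_b+Z$ is idempotent. So $\cC(A)$ is generated by idempotents and the matrices $N_b$.

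Suppose that $Y$ is nilpotent with two Jordan blocks whose sizes differ by at most $1$, and that its other blocks have size $1$. Each nonzero $N_b$ is then a product of two off-diagonal elements of $\cC(Y)$. Hence $Y$ is rigid.

Now let $N=J_a(0)\oplus O_k$, with $J_a(0)$ a nilpotent Jordan block, $a\ge2$, and $k=n-a\ge a-2$. Let $P$ be the projection onto the first block. To show that $N$ is rigid, it suffices to find a rigid $Y\in\cC(N)$ with $PYP=N$.
\begin{itemize}
\item If $k\ge a$, take $Y=J_a(0)\oplus J_a(0)\oplus O$.
\item If $k=a-1$, take $Y=J_a(0)\oplus J_{a-1}(0)$.
\item If $k=a-2$, choose bases $v_1,\dots,v_a$ and $u_1,\dots,u_k$ of the two summands with $Nv_i=v_{i+1}$ for $i<a$. Put
\[
 Yv_1=v_2+u_1,\quad Yv_i=Nv_i\ (i\ge2),\quad Yu_j=u_{j+1}\ (j<k),\quad Yu_k=-v_a .
\]
The matrix $Y-N$ has zero products with $N$ on both sides. The vectors $v_1$ and $v_2$ generate two Jordan blocks of $Y$ of size $a-1$, which span $V$.
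\end{itemize}
Thus $N$ is rigid whenever $a\le n/2+1$. Consequently, so is every matrix whose blocks all satisfy this bound.

It remains to treat a matrix $A$ with a block $V_1$ of size $a\ge(n+3)/2$. Its other blocks have size at most $n-a\le a-3$. The matrices $N_b$ with $b\ne1$ are rigid. So are $N_1^2$ and $N_1^3$, whose blocks have size at most $(a+1)/2$. Hence $B=\phi(A)$ commutes with all of them and with the idempotents of $\cC(A)$.

Let $v_1,\dots,v_a$ be a Jordan basis of $V_1$ as above. Choose a polynomial $p$ with $Bv_1=p(N_1)v_1$, and put $R=(B-p(N_1))P_1$. Since $R$ commutes with $N_1^2$ and $N_1^3$, we have $Rv_i=0$ for $i\ne2$, and $N_1^2Rv_2=RN_1^3v_1=0$. So $R$ has rank at most $1$, and its image lies in $\langle v_{a-1},v_a\rangle$. An off-diagonal element into $V_1$ has its image in $N_1^3V_1$. An off-diagonal element out of $V_1$ annihilates $N_1^{a-3}V_1$. Thus $R$ has zero products with all off-diagonal elements. It follows that $B-R$ commutes with $\cC(A)$, and $B-R\in\C[A]$ by the double centralizer theorem.
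\end{proof}

For part (b), fix $a\ge(n+3)/2$. If $B$ has a Jordan block of size $a$ and $N$ is its nilpotent part, then $N^{a-2}$ has rank $2$. For subspaces $U$ and $W$, let $\mathcal D(U,W)$ be the set of all such $B$ for which $N^{a-2}$ has image $U$ and kernel $W$.

\begin{lemma}\label{neighbour}
Let $X$ commute with $B\in\mathcal D(U,W)$. Then $X\in\mathcal D(U,W)$, or $X$ acts on $U$ and on $V/W$ as one and the same scalar.
\end{lemma}

\begin{proof}
The map $N^{a-2}$ identifies $V/W$ with $U$ and commutes with $X$. On $U$, the map $N$ is a Jordan block of size $2$. So $X$ acts on both spaces as $\gamma I+\delta N$. Suppose that $\delta\ne0$. We may assume that $\gamma=0$.

Decompose $V$ into joint generalized eigenspaces of $B$ and $X$. One of them contains $U$ and has dimension at least $a$. The others have total dimension at most $a-3$, so the $(a-2)$th powers of both nilpotent parts vanish on them. We may therefore restrict to the first one. Then $X$ is nilpotent, and $V=V_1\oplus V_2$, where $V_1$ is a Jordan block of $N$ of size $a$, the space $V_2$ is invariant under $N$, and $k=\dim V_2\le a-3$.

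The blocks $X_{rs}\colon V_s\to V_r$ of $X$ commute with $N$, and $X_{11}$ is $\delta N$ plus higher powers of $N$. No Jordan block of $V_2$ has size $a$. So $X_{11}$, $X_{12}$, and $X_{21}$ lie in the radical of the algebra $\cC(N)$, and $X_{22}$ is nilpotent. Put $W_0=V_2$ and $W_{i+1}=NW_i+X_{22}W_i$. Then $W_k=\{0\}$, and
\[
 X_{21}N^iV_1\subseteq W_i,\qquad X_{12}W_i\subseteq N^{a-k+i}V_1\subseteq N^{i+3}V_1 .
\]
The second inclusion uses the fact that $N^{k-i}$ annihilates $W_i$ for $i\le k$. By induction, $X^iV\subseteq N^iV_1\oplus W_{i-1}$ for $i\ge1$. Moreover, for $v\in V_1$ the component of $X^iv$ in $V_1$ is $\delta^iN^iv$ modulo $N^{i+1}V_1$. Hence $X^a=O\ne X^{a-1}$ and $X^{a-2}V\subseteq U$. So $X$ has a block of size $a$, and $X^{a-2}$ has image $U$. The same argument for the transposes shows that its kernel is $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comm}\textup{(b)}]
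Let $A\in\mathcal D=\mathcal D(U,W)$, and let $v_1,\dots,v_a$ be a Jordan basis of its large block. Let $Z$ send $v_2$ to $v_{a-1}$ and annihilate the other $v_i$ and the other blocks. Then $ZV\subseteq U$ and $ZW=\{0\}$. The matrix $g=I+Z$ is invertible and stabilizes $U$ and $W$. Therefore
\[
 \phi(B)=gBg^{-1}\ \ (B\in\mathcal D),\qquad\phi(B)=B\ \ (B\notin\mathcal D)
\]
defines a bijection, and it fixes the diagonalizable matrices.

Let $B\in\mathcal D$ and $X\notin\mathcal D$. If $X$ commutes with $B$ or with $gBg^{-1}$, then $XZ=ZX$ by Lemma~\ref{neighbour}, so that $X$ commutes with both. Hence $\phi$ preserves commutativity in both directions.

Finally, let $N$ be the nilpotent part of $A$ on the large block, and put $N'=gNg^{-1}$. Then $NN'v_1=v_3+v_a$. On the other hand, $N'Nv_1=v_3-v_a$ if $a\ge4$, and $N'Nv_1=\frac12v_3$ if $a=3$. So $\phi(A)$ does not commute with $A$.
\end{proof}

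\section{Concluding remarks}\label{concl}

For large matrices over an algebraically closed field of characteristic $0$, the zeros of a multilinear polynomial other than the commutator determine the algebra and each matrix in it, up to standard maps and twins (Theorem~\ref{main}). For the relation $AB=\omega BA$ with $\omega\ne0,1$, this holds for all $n\ge3$ and in every characteristic (Theorem~\ref{graph}). For commutativity it fails exactly at the matrices with a Jordan block of size greater than $n/2+1$ (Theorem~\ref{comm}).

Several cases remain open. Our proof of Theorem~\ref{high} needs characteristic $0$ in Lemma~\ref{scalars} and in Theorem~\ref{dynkin}, and it does not cover $n\le8$ or $m\ge2n-5$. We have not tried to optimize the bound $n\ge8m$ in Theorem~\ref{main}. Over fields that are not algebraically closed, a nonzero generalized centralizer need not contain a matrix of rank one, and Question~\ref{Q1} needs a different argument. Finally, Theorem~\ref{comm} determines the matrices at which a commutativity preserver can be nonstandard, but we do not describe the group of all such preservers.

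\end{document}
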